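\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\Ri}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\de}{\partial}
\newcommand{\half}{\frac12}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\sloc}{\mathrm{sloc}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title[Multipliers of the Hodge Laplacian on 1-forms]{A short proof of the $L^p$-multiplier theorem for the Hodge Laplacian on 1-forms on the Heisenberg group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{43A80, 42B15}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of M\"uller, Peloso and Ricci: a Mihlin--H\"ormander condition of order $\tau>n+\half$ on $m$ makes $m(\Delta_1)$ bounded on $L^p$, $1<p<\infty$, where $\Delta_1$ is the Hodge Laplacian on 1-forms on the Heisenberg group $H_n$. Two identities between differential operators reduce the non-diagonal part of $\Delta_1$ to a $2\times2$ matrix of functions of the scalar Laplacian. The intertwining operators obtained in this way are not isometric, but their $L^p$-boundedness is immediate.
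\end{abstract}

\maketitle

\section*{Introduction}

On the Heisenberg group $H_n$, with its standard left-invariant Riemannian metric, the Laplacian on functions is $\Delta_0=L-T^2$, where $L$ is the sub-Laplacian and $T$ the central derivative. The functional calculus of these scalar operators is well understood. The critical order for Mihlin--H\"ormander multipliers of $L$ is $n+\half$ \cite{H,MS}, and joint multipliers of $i^{-1}T$ and $L$ are treated in \cite{MRS1,MRS2}.

The Hodge Laplacian $\Delta_1$ on 1-forms is a coupled system. Its spectrum was studied by Lott \cite{L} and Schubert \cite{Sc}. M\"uller, Peloso and Ricci \cite[Theorem 6.8]{MPR1} proved that $m(\Delta_1)$ is bounded on $L^p$, $1<p<\infty$, for every Mihlin--H\"ormander multiplier $m$ of order $\tau>n+\half$, and in \cite{MPR2} they extended their method to forms of all degrees. Our purpose is to give a short proof of the theorem on 1-forms, for every $n\ge1$ and with the same hypothesis. It appears below as Theorem \ref{main}.

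The proof in \cite{MPR1} splits $L^2\Lambda^1$ into five orthogonal subspaces, on each of which $\Delta_1$ is unitarily equivalent to a scalar operator. Two of the equivalences come from the normalized eigenvectors of a $3\times3$ matrix containing square roots of Kohn Laplacians, and their $L^p$-boundedness requires a long case analysis \cite[Proposition 6.7]{MPR1}. However, a multiplier theorem only needs bounded intertwining operators through which the identity can be factored. They need not be isometric, or even injective. This allows the following argument, in which $\theta$ is the contact form and $J$ the horizontal complex structure.
\begin{enumerate}
\item Modulo exact forms, $\Delta_1$ acts on the forms $f\theta$ and $Jdf$ through a $2\times2$ matrix that involves $\Delta_0$ alone (Lemma \ref{identities}). One rotation diagonalizes it.
\item The three resulting intertwining operators are combinations of $f\mapsto f\theta$, the horizontal Riesz transform $\Ri$, and $J\Ri$, and conversely. The coefficients are elementary multipliers (Proposition \ref{intertwine}).
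\item On the orthogonal complement of their ranges, $\Delta_1$ acts componentwise (Proposition \ref{rest}).
\end{enumerate}
We need neither the $\bar\de_b$-complex nor a description of the exact $L^2$-forms, and a single lemma covers all the changes of variable in $m$. In exchange, we do not obtain the unitary equivalences of \cite{MPR1}.

We quote two $L^p$ results, both about scalar functions and both used in \cite{MPR1} as well: the boundedness of the Riesz transforms of $L$, and the Marcinkiewicz theorem of \cite{MRS2}. No result proved in \cite{MPR1,MPR2} is assumed, but several ideas come from there. The operator $d\Delta_0^{-1/2}$, the subspace in (3) with its special behaviour on $H_1$, the scalar operators \eqref{Phi}, and the treatment of changes of variable by interpolation are all in \cite{MPR1}. Spectrally localized test functions and symbol classes closed under products are used in \cite{MPR2}. Diagonalizing $\Delta_1$ on the 1-forms generated by a scalar eigenfunction is also a known device on Sasaki--Einstein manifolds; see \cite{EST}.

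\section{The Hodge Laplacian on 1-forms}

In coordinates $(x,y,t)\in\R^n\times\R^n\times\R$, the metric is the one for which the left-invariant fields
\[
X_j=\de_{x_j}-\tfrac{y_j}2\de_t,\qquad Y_j=\de_{y_j}+\tfrac{x_j}2\de_t,\qquad T=\de_t
\]
are orthonormal. We list them as $E_1,\dots,E_{2n+1}$ and write $\om_a=\om(E_a)$ for the components of a complex 1-form $\om$. The dual frame consists of the $dx_j$, the $dy_j$ and the contact form $\theta$. A form is \emph{horizontal} if $\om(T)=0$. Scalar operators, such as
\[
L=-\sum_j(X_j^2+Y_j^2),\qquad \Delta_0=d^*d=L-T^2,
\]
act on forms componentwise. For a function $f$ we put $\Theta f=f\theta$ and $d_Hf=df-(Tf)\theta$.

Let $J$ be the constant skew-symmetric matrix, acting by $(J\om)_a=\sum_bJ_{ab}\om_b$, such that
\[
J\,dx_j=dy_j,\qquad J\,dy_j=-dx_j,\qquad J\theta=0 .
\]
The commutation relations read $[E_a,E_b]=J_{ba}T$. Since $d^*\om=-\sum_aE_a\om_a$, they give
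\begin{equation}\label{comm}
d^*d_H=L,\qquad d^*Jd=nT,\qquad \Delta_0\,d=d\,\Delta_0-2JdT .
\end{equation}
We also have $Jd=Jd_H$ and $J^2d=-d_H$.

\begin{lemma}
If $\om$ is a 1-form and $h=\om(T)$, then $\Delta_1=dd^*+d^*d$ satisfies
\begin{equation}\label{Delta1}
\Delta_1\om=(\Delta_0+JT)\om+Jdh+(nh-d^*J\om)\,\theta .
\end{equation}
\end{lemma}

\begin{proof}
We have $(d\om)_{ab}=E_a\om_b-E_b\om_a+J_{ab}h$. Taking adjoints, a 2-form $F$ satisfies
\[
(d^*F)_b=-\sum_aE_aF_{ab}+\half\,\theta_b\sum_{a,c}J_{ac}F_{ac}.
\]
Apply this to $F=d\om$ and add $(dd^*\om)_b=-\sum_aE_bE_a\om_a$. As $\sum_{a,c}J_{ac}^2=2n$, we get
\[
(\Delta_1\om)_b=\Delta_0\om_b+\sum_a\big([E_a,E_b]\om_a+J_{ba}E_ah\big)+\theta_b\Big(nh+\sum_{a,c}J_{ac}E_a\om_c\Big),
\]
which is \eqref{Delta1}.
\end{proof}

The metric being complete, $\Delta_0$ is essentially self-adjoint on test functions \cite{St}. Since $\|E_af\|_2^2\le\langle\Delta_0f,f\rangle$, the Kato--Rellich theorem and \eqref{Delta1} show that $\Delta_1$ is essentially self-adjoint on test forms, and that $\dom\Delta_1$ consists of the forms with components in $\dom\Delta_0$. By essential self-adjointness, $\om\in\dom\Delta_1$ as soon as $\om$ and the distribution $\Delta_1\om$ are in $L^2$.

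The proof rests on two differential operators from functions to 1-forms,
\[
\cU=dT+\Theta\Delta_0=d_HT+\Theta L,\qquad \cV=Jd\Delta_0-n\,dT .
\]
They arise from $\Theta\Delta_0$ and $Jd\Delta_0$ by removing the exact parts.

\begin{lemma}\label{identities}
The following identities hold on distributions:
\[
\Delta_1d=d\Delta_0,\qquad \Delta_1\cU=\cU(\Delta_0+n)+\cV,\qquad \Delta_1\cV=(\cU+\cV)\Delta_0 .
\]
\end{lemma}

\begin{proof}
The first follows from $d^2=0$. By \eqref{Delta1} and \eqref{comm},
\begin{align*}
\Delta_1\Theta&=\Theta(\Delta_0+n)+Jd,\\
\Delta_1Jd&=(Jd\Delta_0-2J^2dT)+J^2dT+\Theta L=Jd\Delta_0+\cU .
\end{align*}
Since $T$ commutes with $\Delta_0$, it follows that
\begin{align*}
\Delta_1\cU&=dT\Delta_0+\Theta\Delta_0(\Delta_0+n)+Jd\Delta_0=\cU(\Delta_0+n)+\cV,\\
\Delta_1\cV&=(Jd\Delta_0+\cU)\Delta_0-n\,dT\Delta_0=(\cU+\cV)\Delta_0 .\qedhere
\end{align*}
\end{proof}

\section{Joint multipliers of $i^{-1}T$ and $L$}

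By the Plancherel formula, the joint spectral measure of $i^{-1}T$ and $L$ is carried by the half-lines
\begin{equation}\label{fan}
\{(\la,\xi):\ \pm\la>0,\ \xi=(n+2k)|\la|\},\qquad k=0,1,2,\dots,
\end{equation}
and it is absolutely continuous on each of them; see \cite{MRS1,MRS2}. We call their union the \emph{fan}. Multipliers will be functions on $\Omega=\{(\la,\xi):\la\ne0,\ \xi>0\}$, of which only the values on the fan matter.

Let $\cC$ be the dense subspace of $L^2(H_n)$ of functions with compact spectral support in $\Omega$. It is preserved by $\mu(i^{-1}T,L)$ for every continuous $\mu$ on $\Omega$. Products of such operators are computed on $\cC$ and, when bounded, extended by continuity.

Call an operator between spaces of functions or forms \emph{admissible} if it is bounded on $L^2$ and, on $L^2\cap L^p$, bounded in the $L^p$-norm for every $1<p<\infty$. Sums, products and adjoints of admissible operators are admissible. The first result we quote is that \emph{the Riesz transform $\Ri=d_HL^{-1/2}$ is admissible} \cite{F,CMZ}.

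The second is \cite[Corollary 2.4]{MRS2}, in the form in which it is also used in \cite{MPR1}. Fix a non-zero smooth $\eta\ge0$ supported in the interior of $S=[1,2]^2$. For $r\in\Omega$, put $\mu^r(\la,\xi)=\eta(\la,\xi)\mu(r_1\la,r_2\xi)$.

\begin{theorem}[\cite{MRS2}]\label{MRS}
Let $\rho>n$, $\sigma>\half$, and let $\mu$ be a bounded function on $\Omega$ with
\[
\sup_{r\in\Omega}\big\|(1+|\de_\xi|)^\rho(1+|\de_\la|+|\de_\xi|)^\sigma\mu^r\big\|_{L^2(\R^2)}<\infty .
\]
Then $\mu(i^{-1}T,L)$ is admissible, and its $L^p$-norm is at most $C_p$ times this supremum.
\end{theorem}

From now on $\tau>n+\half$ is fixed, and $L^2_\tau$ is the usual Sobolev space. Choosing $\rho+\sigma=\tau$, we see that the supremum above is controlled by $\sup_r\|\mu^r\|_{L^2_\tau(\R^2)}$. This is the only form of the theorem we use.

A bounded Borel function $m$ on $(0,\infty)$ is a \emph{Mihlin--H\"ormander multiplier of order $\tau$} if
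\[
\|m\|_{\tau,\sloc}=\sup_{\kappa>0}\|\psi\,m(\kappa\,\cdot)\|_{L^2_\tau(\R)}<\infty ,
\]
where $0\ne\psi\in C_c^\infty(0,\infty)$ is non-negative. As usual, different choices of $\psi$ give equivalent norms.

Write $Z^\gamma=(\la\de_\la)^{\gamma_1}(\xi\de_\xi)^{\gamma_2}$ and $\cE=\la\de_\la+\xi\de_\xi$. A smooth function $w>0$ on $\Omega$ is a \emph{weight} if $|Z^\gamma w|\le C_\gamma w$ for all $\gamma$. Positive constants, $|\la|$ and $\xi$ are weights. By the product and chain rules, so are sums, products and real powers of weights.

\begin{lemma}\label{compose}
Let $w$ be a weight with $\cE w\ge w/2$, let $c\ge0$, and let $m$ be a Mihlin--H\"ormander multiplier of order $\tau$. Then $\mu=m(c+w)$ satisfies
\[
\sup_{r\in\Omega}\|\mu^r\|_{L^2_\tau(\R^2)}\le C\|m\|_{\tau,\sloc}.
\]
\end{lemma}

\begin{proof}
All constants below are independent of $r$. Set
\[
\kappa=c+w(r),\qquad \eps=\frac{w(r)}\kappa\in(0,1],\qquad \phi(\la,\xi)=\frac{c+w(r_1\la,r_2\xi)}\kappa .
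\]
Since $Z^\gamma\log w$ is bounded for $|\gamma|=1$, the function $w(r_1\la,r_2\xi)$ is comparable to $w(r)$ on $S$. Hence $\phi(S)$ lies in a fixed compact subinterval of $(0,\infty)$, and on $S$
\[
\cE\phi\ge\eps/C,\qquad |\de^\gamma\phi|\le C_\gamma\,\eps\quad(|\gamma|\ge1).
\]
Take $\psi=1$ on that interval. Then $\mu^r=\eta\cdot(g\circ\phi)$ with $g=\psi\,m(\kappa\,\cdot)$. It is therefore enough to bound the linear map $g\mapsto\eta\cdot(g\circ\phi)$ from $L^2_\tau(\R)$ to $L^2_\tau(\R^2)$. As $\tau>1$, interpolation reduces this to Sobolev spaces of integer order $k\ge1$.

By the chain rule, the derivatives of $\eta\cdot(g\circ\phi)$ of order at most $k$ are dominated on $S$ by a constant times
\[
\|g\|_\infty+\sum_{j=1}^k\eps^j\,|g^{(j)}\circ\phi| .
\]
Here $\|g\|_\infty\le C\|g\|_{L^2_1}$. Using polar coordinates, and taking $\phi$ as the variable on each ray, we find that $\|g^{(j)}\circ\phi\|_{L^2(S)}\le C\eps^{-1/2}\|g^{(j)}\|_2$. Since $\eps^{j-1/2}\le1$, the bound follows.
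\end{proof}

We now list the scalar operators that will occur. Let $N=(\Delta_0+n^2/4)^{1/2}-n/2$, so that $\Delta_0=N(N+n)$, and put
\begin{gather}
A=L^{1/2}\Delta_0^{-1/2},\quad B=T\Delta_0^{-1/2},\quad P=\Big(\frac{N+n}{2N+n}\Big)^{1/2},\quad Q=\Big(\frac{N}{2N+n}\Big)^{1/2},\notag\\
\Phi_0=\Delta_0,\qquad \Phi_+=\Delta_0+N+n,\qquad \Phi_-=\Delta_0-N .\label{Phi}
\end{gather}

\begin{proposition}\label{scalar}
\begin{enumerate}
\item[(i)] The operators $A$, $B$, $P$, $Q$, $TL^{-1}$, and those with multiplier $\chi(\la/\xi)$, $\chi\in C_c^\infty(\R)$, are admissible.
\item[(ii)] Let $\Phi$ be one of $\Phi_0$, $\Phi_\pm$, $-T^2$ or, if $n\ge2$, $\Delta_0\pm iT$. If $m$ is a Mihlin--H\"ormander multiplier of order $\tau$, then $m(\Phi)$ is admissible, with $L^p$-norm at most $C_p\|m\|_{\tau,\sloc}$.
\end{enumerate}
\end{proposition}

\begin{proof}
The multipliers of $\Delta_0$ and $N$,
\[
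s=\xi+\la^2,\qquad \nu=\frac{s}{\sqrt{s+n^2/4}+n/2},
\]
are weights. So the multipliers of $A,P,Q$ are bounded weights, and that of $B$ is a bounded weight times $i\operatorname{sgn}\la$. For these, and for $\chi(\la/\xi)$, every $Z^\gamma$-derivative is bounded, and Theorem \ref{MRS} applies. The multiplier $i\la/\xi$ of $TL^{-1}$ has the form $\chi(\la/\xi)$ on the fan. This proves (i).

For (ii), it suffices to write the multiplier of $\Phi$ on the fan as $c+w$, with $c$ and $w$ as in Lemma \ref{compose}. For $\Phi_0$ and $-T^2$ take $w=s$ and $w=\la^2$. The multipliers of $\Phi_-$ and $\Phi_+$ are
\[
\nu(\nu+n-1),\qquad n+\nu(\nu+n+1).
\]
From $s=\nu(\nu+n)$ and $\cE s\ge s$ we get $\cE\nu=\cE s/(2\nu+n)\ge\nu/2$. Hence, for $b\ge0$, the weight $w=\nu(\nu+b)$ satisfies $\cE w=(2\nu+b)\cE\nu\ge w/2$.

Finally, if $n\ge2$, then $|\la|/\xi\le\half$ on the fan. Choose a smooth $\chi>0$ with $\chi(u)=1\mp u$ for $|u|\le\half$ and $\chi(u)=1$ for $|u|\ge1$. The weight $w=\la^2+\xi\chi(\la/\xi)$ agrees on the fan with the multiplier $s\mp\la$ of $\Delta_0\pm iT$, and $\cE w=w+\la^2$.
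\end{proof}

\section{Intertwining operators for $\Delta_1$}

In this section $m$ is any bounded Borel function on $\R$. We use twice the fact that a finite complex measure on $\R$ is determined by its Cauchy transform. Applied to spectral measures, it turns an identity between resolvents into the same identity for $m$.

\begin{proposition}\label{intertwine}
There are admissible operators $W_0,W_+,W_-$ from $L^2(H_n)$ to $L^2\Lambda^1$ with the following properties.
\begin{enumerate}
\item[(i)] $(W_0,W_+,W_-)=(\Ri,\Theta,J\Ri)\,\Sigma$, where $\Sigma$ is an invertible $3\times3$ matrix of operators on $L^2(H_n)$, and both $\Sigma$ and $\Sigma^{-1}$ are admissible.
\item[(ii)] $m(\Delta_1)W_j=W_j\,m(\Phi_j)$ for $j=0,+,-$.
\end{enumerate}
\end{proposition}

\begin{proof}
Define on $\cC$
\begin{align*}
W_0&=d\,\Delta_0^{-1/2}=\Ri A+\Theta B,\\
U&=\cU\,L^{-1/2}\Delta_0^{-1/2}=\Ri B+\Theta A,\\
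V&=\cV\,L^{-1/2}\Delta_0^{-1}=J\Ri-nW_0\,(TL^{-1})A,
\end{align*}
and
\[
W_+=UP+VQ,\qquad W_-=VP-UQ .
\]
Since $A^2-B^2=I$ and $P^2+Q^2=I$, these relations are inverted by
\begin{gather*}
U=W_+P-W_-Q,\qquad V=W_+Q+W_-P,\\
\Ri=W_0A-UB,\qquad \Theta=UA-W_0B,\qquad J\Ri=V+nW_0\,(TL^{-1})A .
\end{gather*}
All the coefficients are admissible by Proposition \ref{scalar}(i), and so are $\Ri$, $\Theta$ and $J\Ri$. This proves that the $W_j$ are admissible and satisfy (i).

By Lemma \ref{identities}, we have on $\cC$, in the sense of distributions, $\Delta_1W_0=W_0\Phi_0$ and
\[
\Delta_1U=U(\Delta_0+n)+V\Delta_0^{1/2},\qquad \Delta_1V=U\Delta_0^{1/2}+V\Delta_0 .
\]
Because $\Delta_0^{1/2}Q=NP$ and $\Delta_0^{1/2}P=(N+n)Q$, these give
\begin{align*}
\Delta_1W_+&=UP(\Delta_0+n+N)+VQ(N+n+\Delta_0)=W_+\Phi_+,\\
\Delta_1W_-&=VP(\Delta_0-N)+UQ(N-\Delta_0)=W_-\Phi_- .
\end{align*}
The right-hand sides take values in $L^2$, so $W_j\cC\subset\dom\Delta_1$. For $z\notin\R$ we have $(\Phi_j-z)\cC=\cC$. Hence
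\[
(\Delta_1-z)^{-1}W_j=W_j(\Phi_j-z)^{-1}
\]
on $\cC$, and by density on $L^2(H_n)$. This implies (ii).
\end{proof}

By part (i), the three kernels $\ker W_j^*$ have intersection
\[
\cN=\ker\Theta^*\cap\ker\Ri^*\cap\ker(J\Ri)^* .
\]
Let $\Pi$ be the orthogonal projection of $L^2\Lambda^1$ onto $\cN$.

\begin{proposition}\label{factor}
The projection $\Pi$ is admissible, and there are admissible operators $S_j:L^2\Lambda^1\to L^2(H_n)$ such that
\[
I=\Pi+W_0S_0+W_+S_++W_-S_- .
\]
\end{proposition}

\begin{proof}
On horizontal forms, $\half(I\pm iJ)$ are complementary orthogonal projections. Put $\Ri_\pm=\half(I\pm iJ)\Ri$. The ranges of $\Theta$, $\Ri_+$ and $\Ri_-$ are then mutually orthogonal, and $\cN$ is the orthogonal complement of their sum.

By \eqref{comm}, $\Ri_\pm^*\Ri_\pm=\half(I\pm inTL^{-1})$, which has multiplier $\half(1\mp n\la/\xi)$. By \eqref{fan}, on the fan $\la/\xi$ either equals $\frac1n$ or lies in $[-\frac1n,\frac1{n+2}]$, and the same holds for $-\la/\xi$. Choose $\chi\in C_c^\infty(\R)$ equal to $2/(1-nu)$ on this interval, with $\chi(\frac1n)=0$. The operator $G_\pm$ with multiplier $\chi(\pm\la/\xi)$ is admissible, and $G_\pm\Ri_\pm^*\Ri_\pm$ is the orthogonal projection onto $(\ker\Ri_\pm)^\perp$.

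Consequently $\Ri_\pm G_\pm\Ri_\pm^*$ is the identity on the range of $\Ri_\pm$, and it vanishes on the orthogonal complement of this range. Therefore
\[
I-\Pi=\Theta\Theta^*+\Ri_+G_+\Ri_+^*+\Ri_-G_-\Ri_-^* .
\]
This shows that $\Pi$ is admissible. To obtain the $S_j$, express the left factors $\Theta$ and $\Ri_\pm$ through the $W_j$, by Proposition \ref{intertwine}(i).
\end{proof}

It remains to identify $\Delta_1$ on $\cN$. Define a self-adjoint operator on $L^2\Lambda^1$ by
\[
D=\Delta_0+JT\quad\text{if } n\ge2,\qquad D=-T^2\quad\text{if } n=1 .
\]
In a constant basis of eigenvectors of $J$, the operator $D$ is diagonal, and its entries are among the operators of Proposition \ref{scalar}(ii). Its domain contains $\dom\Delta_1$.

\begin{proposition}\label{rest}
We have $m(\Delta_1)\Pi=m(D)\Pi$.
\end{proposition}

\begin{proof}
Take $\om\in\cN$ and $z\notin\R$, and let $u=(\Delta_1-z)^{-1}\om$. The adjoint of Proposition \ref{intertwine}(ii) gives $W_j^*u=(\Phi_j-z)^{-1}W_j^*\om=0$, so $u\in\cN$. Thus $u$ is horizontal. It is also orthogonal to $d_Hf=\Ri L^{1/2}f$ and to $Jd_Hf$ for every test function $f$, which means that $d^*u=d^*Ju=0$. By \eqref{Delta1},
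\[
\Delta_1u=(\Delta_0+JT)u .
\]
If $n=1$ and $u=a\,dx+b\,dy$, the two conditions read $Xa=-Yb$ and $Ya=Xb$. They imply $La=Tb$ and $Lb=-Ta$, that is, $(L+JT)u=0$.

So $\Delta_1u=Du$ for every $n$. Hence $(\Delta_1-z)^{-1}\om=(D-z)^{-1}\om$ for all $z\notin\R$, and the assertion follows.
\end{proof}

\section{$L^p$-boundedness of $m(\Delta_1)$}

\begin{theorem}[{\cite[Theorem 6.8]{MPR1}}]\label{main}
Let $n\ge1$, $\tau>n+\half$ and $1<p<\infty$. For every Mihlin--H\"ormander multiplier $m$ of order $\tau$, the operator $m(\Delta_1)$ extends boundedly to $L^p\Lambda^1(H_n)$, with norm at most $C_{n,\tau,p}\|m\|_{\tau,\sloc}$.
\end{theorem}

\begin{proof}
Extend $m$ in any way to a bounded Borel function on $\R$. By Propositions \ref{intertwine}, \ref{factor} and \ref{rest},
\begin{equation}\label{formula}
m(\Delta_1)=m(D)\,\Pi+\sum_{j\in\{0,+,-\}}W_j\,m(\Phi_j)\,S_j .
\end{equation}
The multipliers of the $\Phi_j$ and of the entries of $D$ are positive on the fan, with non-zero derivative along each half-line. So the right-hand side depends neither on the extension nor on the values of $m$ on a null set.

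The operators $\Pi$, $W_j$ and $S_j$ are admissible and do not depend on $m$. By Proposition \ref{scalar}(ii), $m(D)$ and the $m(\Phi_j)$ are admissible, with $L^p$-norms at most $C_p\|m\|_{\tau,\sloc}$. Thus \eqref{formula} gives the required bound on $L^2\Lambda^1\cap L^p\Lambda^1$, which is dense in $L^p\Lambda^1$.
\end{proof}

\end{document}
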